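\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\BB}{\mathbb B}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CW}{\mathcal W}
\newcommand{\fp}{\mathfrak p}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ls}{\lesssim}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

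\begin{document}
\title{Periodic flow past a translating body with oscillating boundary:\\ a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider time-periodic Navier--Stokes flow around a body that translates and whose boundary oscillates, and we give a short proof of the three small-data existence theorems of Eiter and Shibata: with isotropic decay if the mean velocity of the body vanishes, and with wake-shaped decay or in homogeneous Sobolev spaces if it does not. One argument covers all three. In the whole space, every pointwise estimate is derived from Oseen's kernel. The body is then inserted by an energy estimate and the classical Stokes theory of bounded domains. No $\mathcal R$-bounds, time-periodic fundamental solutions or $L_q$-theory of exterior domains are needed. We also record some corrections that the original statements require.
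\end{abstract}

\section{Introduction}

A body moves through an incompressible fluid of viscosity $\mu>0$ and changes its shape with period $\CT$. The fluid occupies the exterior domain $\Omega_t\subset\R^3$, where its velocity $u$ and pressure $\fp$ obey
\begin{equation}\label{eq:NS}
\pd_tu+u\cdot\nabla u-\mu\Delta u+\nabla\fp=f,\quad \dv u=0,\qquad
u|_{\pd\Omega_t}=h,\qquad u\to0\ \text{ as }|x|\to\infty .
\end{equation}
Let $\kappa e_1$ be the mean velocity of the body. For small periodic data $f$ and $h$ we look for a strong solution that is $\CT$-periodic in the frame moving with this velocity. A wake forms if $\kappa\ne0$, so the appropriate function spaces depend on $\kappa$.

The existence theory for periodic flows goes back to Serrin~\cite{Se}. For unbounded domains with fixed boundary, Kozono and Nakao~\cite{KN} and Yamazaki~\cite{Ya} constructed mild solutions. Solutions with pointwise decay were found by Galdi and Sohr~\cite{GS} for a body at rest and by Galdi~\cite{Ga22} for a moving body, while Galdi and Kyed~\cite{GK} worked in homogeneous Sobolev spaces. For exterior domains with moving boundary, weak solutions are due to Salvi~\cite{Sa} and strong solutions to Eiter and Shibata~\cite{ES}. More recently, Farwig and Tsuda~\cite{FT} obtained mild solutions for $\kappa=0$ and deformations without compact support, by means of a weighted $H^\infty$-calculus.

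The proof in~\cite{ES} draws on $\mathcal R$-bounds and resolvent estimates for the exterior Stokes and Oseen problems, an operator-valued multiplier theorem with transference, two separate theories of the steady exterior Oseen problem, and the time-periodic fundamental solution of~\cite{EK}. The linear theory for $\kappa=0$ is imported from~\cite{EKS}. Here we prove the theorems of~\cite{ES} without any of these results. After a change of variables the task is to solve
\begin{equation}\label{eq:lin}
Lv+\nabla\fp=f,\quad\dv v=0\quad\text{in }\Omega\times\T,\qquad v|_\Gamma=h,
\qquad\text{where }L:=\pd_t-\mu\Delta-\kappa\pd_1,
\end{equation}
in a fixed domain $\Omega$, with $\T=\R/\CT\mathbb Z$. We do this in three steps.

First, a force with zero time mean has periodic primitives of every order. We may therefore integrate by parts in the tail of Duhamel's integral $\int_0^\infty\e^{-\tau A}f(t-\tau)\dd\tau$ until it converges as fast as we like. This one formula gives both periodic maximal regularity and the decay of the oscillatory part. Second, we write the wake weights in terms of the distance to the wake axis. The triangle inequality then turns the anisotropic convolution estimate for the steady part into an isotropic one. Third, the body enters only through forces of bounded support. For these, an energy estimate and local regularity show that the far field solves a whole-space problem. The drift term drops out of the energy identity, so all constants are uniform in $\kappa$.

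Several ingredients are taken from earlier work. The splitting into steady and oscillatory parts is that of~\cite{GK,ES}, and our spaces and fixed-point scheme are essentially those of~\cite{ES}. Energy estimates followed by a cut-off were used in~\cite{GS,Ga22}; the latter paper, which assumes data differentiable in time, is the closest to ours in method. Duhamel's integral over the whole past appears in~\cite{KN}, and the link between periodic and initial-value maximal regularity in~\cite{AB}. The faster decay caused by a vanishing time mean is known from~\cite{KMT,EK}. Anisotropic convolution estimates were proved in~\cite{Fa,Sh,KNP}, and a cancellation condition like ours for $\kappa=0$ occurs in~\cite{DI}.

The statements in~\cite{ES}, whose arXiv version we refer to throughout, need some corrections. We add three conditions on the data, each of which is necessary for the conclusion, and we orient the weight along the wake. With this understood, we obtain all three theorems for every fixed $\kappa$ and the full range of exponents. We also obtain constants independent of $\kappa$, but in the Sobolev setting with $s>6/5$ only for a different power of $|\kappa|$ than in~\cite{ES}. Remarks~\ref{rem:data} and~\ref{rem:kappa} give the details.

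Section~\ref{sec:not} fixes the notation and lists the classical facts we use. Section~\ref{sec:ref} describes the transformed system, and Section~\ref{sec:main} states the results. The linear problem is solved in Section~\ref{sec:lin} and the nonlinear one in Section~\ref{sec:nonlin}.

\section{Notation}\label{sec:not}

Let $\Omega\subset\R^3$ be an exterior domain with connected $C^2$-boundary $\Gamma\subset B_b$, where $b\ge1$ and $B_R=\{|x|<R\}$. Put $\Omega_R=\Omega\cap B_R$. We fix $\mu,\CT,\kappa_0>0$ and
\[
2<p<\infty,\qquad 3<q<\infty,\qquad 0<\delta<\tfrac14,\qquad 1<s<\tfrac43,
\]
and we always assume $|\kappa|\le\kappa_0$. The constants implied by $\ls$ and $\simeq$ may depend on these fixed quantities and on auxiliary exponents, but never on $\kappa$.

We write $L_r$ and $H^k_r$ for Lebesgue and Sobolev spaces, $\|\cdot\|_r$ for the spatial $L_r$-norm, $L_{r,\sigma}$ for the closure of the solenoidal test fields in $L_r$, and $P$ for the Helmholtz projection. The torus $\T$ has total measure one. Set
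\[
\F_r(D)=L_p(\T;L_r(D)),\qquad \E_r(D)=H^1_p(\T;L_r(D))\cap L_p(\T;H^2_r(D)).
\]
The steady part of $f$ is $f_S=\int_\T f\dd t$, and the oscillatory part is $f_\perp=f-f_S$. With $\br x=1+|x|$ and $\varrho(x)=|x|+\sgn(\kappa)x_1$ we define
\[
[f]_{\alpha,\beta}=\operatorname*{ess\,sup}_x\ \br x^\alpha(1+\varrho(x))^\beta\|f(x,\cdot)\|_{L_p(\T)},\qquad [f]_\alpha=[f]_{\alpha,0}.
\]
A prime, as in $[f]'_\alpha$, restricts the supremum to $|x|>2b$. Boundary data are measured by
\[
\|h\|_*=\inf\{\|H\|_{\E_q(\Omega_{2b})}\mid \dv H=0,\ H|_\Gamma=h\}.
\]
Pressures with the same gradient are identified.

Besides the inequalities of Sobolev, Gagliardo--Nirenberg and Young (including the weak-type form), we use the embedding $\E_q\subset L_\infty$, valid since $2/p+3/q<2$ (see~\cite[Section III.4.10]{Am}), and the following classical facts for $1<r<\infty$.

\begin{enumerate}
\item[(F1)] An operator $A$ has \emph{maximal regularity} if on bounded time intervals the solution of $z'+Az=f$ with zero initial value satisfies $\|Az\|_{L_p}\ls\|f\|_{L_p}$. This holds for $-\Delta$ in $L_r(\R^3)$, for nonnegative self-adjoint operators in Hilbert space~\cite{dS}, and for the Stokes operator in $L_{r,\sigma}(D)$ if $D$ is a \emph{bounded} $C^2$-domain~\cite{So,GiS,Fr}. This last operator has domain $H^2_r\cap H^1_{r,0}\cap L_{r,\sigma}$, is invertible, and generates a bounded analytic semigroup.
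\item[(F2)] On a bounded Lipschitz domain, Bogovski\u\i's operator $\BB$ is a right inverse of $\dv$ that maps mean-free functions boundedly from $L_r$ to $H^1_{r,0}$ and from $H^1_{r,0}$ to $H^2_{r,0}$ \cite[Section III.3]{Ga}. An element of $H^{-1}_2$ that vanishes on solenoidal test fields is the gradient of a mean-free $L_2$-function of comparable norm \cite[Section II.2]{Soh}.
\item[(F3)] A symbol $M$ with $|\xi^\alpha\pd^\alpha M(\xi)|\ls1$ for all $\alpha\in\{0,1\}^3$ is a Fourier multiplier on $L_r(\R^3)$ (Lizorkin; see \cite[Section VII.4]{Ga}). This applies uniformly in $\kappa$ to $\xi_i\xi_k/(\mu|\xi|^2-i\kappa\xi_1)$, so for $A=-\mu\Delta-\kappa\pd_1$ we have
\begin{equation}\label{eq:liz}
\|\nabla^2v\|_r+|\kappa|\,\|\pd_1v\|_r\ls\|Av\|_r .
\end{equation}
\end{enumerate}

\section{The problem on a fixed domain}\label{sec:ref}

As in~\cite[Section 3]{ES}, let $\Omega_t$ be the image of $\Omega$ under $y\mapsto x=y+\phi(y,t)+t\kappa e_1$. The deformation $\phi\in C^0(\T;C^3)\cap C^1(\T;C^1)$ includes the oscillating part of the translation, vanishes for $|y|\ge2b$, and satisfies
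\begin{equation}\label{eq:phi}
\sup_t\|\phi(t)\|_{H^3_\infty}+\sup_t\|\pd_t\phi(t)\|_{H^1_\infty}\le\varepsilon_0
\end{equation}
with a small $\varepsilon_0\le1$. Write $u(x,t)=M(y,t)w(y,t)$ with $M=(I+\nabla\phi)/\det(I+\nabla\phi)$. By Piola's identity, $u$ is solenoidal if and only if $w$ is. The chain rule replaces $\nabla_x$ by $(I+\nabla\phi)^{-\top}\nabla_y$ and $\pd_t$ by $\pd_t-(\pd_t\phi+\kappa e_1)\cdot\nabla_x$. Renaming the variables and the data, we obtain from~\eqref{eq:NS}
\begin{equation}\label{eq:ref}
Lw+\nabla\fp=f+\CL(w,\fp)+\CN(w,w),\quad\dv w=0\quad\text{in }\Omega\times\T,\qquad w|_\Gamma=h.
\end{equation}
Here $\CL$ is linear, $\CN$ is bilinear, and~\eqref{eq:phi} gives the pointwise bounds
\begin{equation}\label{eq:LN}
\begin{aligned}
|\CL(w,\fp)|&\ls\varepsilon_0\mathbf 1_{B_{2b}}\big(|\pd_tw|+|w|+|\nabla w|+|\nabla^2w|+|\nabla\fp|\big),\\
|\CN(v,w)+v\cdot\nabla w|&\ls\varepsilon_0\mathbf 1_{B_{2b}}|v|\big(|w|+|\nabla w|\big).
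\end{aligned}
\end{equation}
Nothing else about $\CL$ and $\CN$ will be used, and the sign of the convective term plays no role.

\section{Main results}\label{sec:main}

\subsection{The nonlinear problem}

Each of the three theorems specifies a norm $X_j$ for solutions and a norm $Y_j$ for forces, both taken over $\Omega$. The Banach space $X_j$ consists of the pairs $(w,\fp)$ of finite norm with $\dv w=0$. The first theorem concerns a body with zero mean velocity.

\begin{thm}\label{thm:1}
Let $\kappa=0$ and
\begin{align*}
\|(w,\fp)\|_{X_1}&=\|w\|_{\E_q}+\|\nabla\fp\|_{\F_q}+[w]_1+[\nabla w]_2,\\
\|f\|_{Y_1}&=\|f\|_{\F_q}+[f_\perp]'_2+[f_S]'_3+\sup_{R>2b}\Big|\int_{2b<|x|<R}f_S\dd x\Big|.
\end{align*}
There are $\varepsilon,\varepsilon_0,C>0$ such that, if~\eqref{eq:phi} holds and $D:=\|f\|_{Y_1}+\|h\|_*\le\varepsilon$, then~\eqref{eq:ref} has a solution with $\|(w,\fp)\|_{X_1}\le CD$. It is the only solution of norm at most $C\varepsilon$.
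\end{thm}

For a translating body the weights follow the wake.

\begin{thm}\label{thm:2}
Let $\kappa\neq0$ and
\begin{align*}
\|(w,\fp)\|_{X_2}&=\|w\|_{\E_q}+\|\nabla\fp\|_{\F_q}+[w_\perp]_{1+\delta}+[\nabla w_\perp]_{2+\delta}
+|\kappa|^\delta\big([w_S]_{1,\delta}+[\nabla w_S]_{3/2,1/2+\delta}\big),\\
\|f\|_{Y_2}&=\|f\|_{\F_q}+[f_\perp]'_{2+\delta}+[f_S]'_{5/2,1/2+2\delta}.
\end{align*}
There are $\varepsilon,\varepsilon_0,C>0$, independent of $\kappa$, such that, if~\eqref{eq:phi} holds and $D:=\|f\|_{Y_2}+\|h\|_*\le\varepsilon|\kappa|^{2\delta}$, then~\eqref{eq:ref} has a solution with $\|(w,\fp)\|_{X_2}\le CD$. It is the only solution of norm at most $C\varepsilon|\kappa|^{2\delta}$.
\end{thm}

The third theorem replaces pointwise decay by integrability.

\begin{thm}\label{thm:3}
Let $\kappa\ne0$, let the flux of $h$ through $\Gamma$ be constant in time, and let
\begin{align*}
\|(w,\fp)\|_{X_3}&=\sum_{r\in\{s,q\}}\big(\|\nabla^2w_S\|_r+\|w_\perp\|_{\E_r}+\|\nabla\fp\|_{\F_r}\big)\\
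&\qquad+|\kappa|^{1/2}\|w_S\|_{2s/(2-s)}+|\kappa|^{1/4}\|\nabla w_S\|_{4s/(4-s)}+|\kappa|\,\|\pd_1w_S\|_s,\\
\|f\|_{Y_3}&=\|f\|_{\F_s}+\|f\|_{\F_q}.
\end{align*}
There are $\varepsilon,\varepsilon_0,C>0$, independent of $\kappa$, such that, if~\eqref{eq:phi} holds and $D:=\|f\|_{Y_3}+\|h\|_*\le\varepsilon|\kappa|^{3-3/s}$, then~\eqref{eq:ref} has a solution with $\|(w,\fp)\|_{X_3}\le CD$. It is the only solution of norm at most $C\varepsilon|\kappa|^{3-3/s}$.
\end{thm}

The next two remarks compare these statements with Theorems 4.1--4.3 of~\cite{ES}. They are not used in the proofs.

\begin{remark}[The data]\label{rem:data}
The decay hypotheses of~\cite{ES} bound the weighted terms in $Y_1$ and $Y_2$. If $f_S=\dv F_S$, as assumed there for $\kappa=0$, the last term of $Y_1$ is $\ls[F_S]_2$ by Gauss's theorem. The divergence form of $f_\perp$ required in~\cite{ES} is not needed. The wake points in the direction $-\kappa e_1$, so the function $|x|-x_1$ used there fits $\kappa<0$ and has to be reflected for $\kappa>0$.

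Three of our conditions are missing from~\cite{ES}, and the conclusions force each of them. By~\eqref{eq:ref} and~\eqref{eq:loc} below, a solution of norm $\rho\le1$ can exist only if $\|h\|_*+\|f\|_{\F_q}\ls\rho$. This accounts for the first two.

(a) \emph{The extension of $h$ is solenoidal.} In~\cite{ES}, $h$ is the trace of an arbitrary field in $\E_q$, which is not enough. For $\psi\in C_0^\infty(\R)$ with $\psi(0)=1$, the fields $\cos(2\pi kt/\CT)\,\psi(\sqrt k\dist(x,\Gamma))\,x$ have $\E_q$-norm $O(k^{1-1/(2q)})$, whereas their fluxes have $H^1_p(\T)$-norm of order $k$. By the closed graph theorem, some trace has a flux outside $H^1_p(\T)$. By~\eqref{eq:flux} it has no solenoidal extension.

(b) \emph{The force lies in $\F_q$.} For $p\ge q$ this follows from the decay hypotheses of~\cite{ES} by Minkowski's inequality. For $p<q$ it does not: take $f=\nabla(\psi(x)a(t-x_1))$ with $0\ne\psi\in C_0^\infty(\Omega)$ and a mean-free $a$ such that $a'\in L_p(\T)\setminus L_q(\T)$.

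(c) \emph{The flux $\Phi$ is constant in Theorem~\ref{thm:3}.} Indeed, $R|\Phi_\perp(t)|\le\int_{R<|x|<2R}|w_\perp|\dd x\ls R^{3-3/s}\|w_\perp(t)\|_s$ for all $R>b$, and $3-3/s<1$.
\end{remark}

\begin{remark}[The dependence on $\kappa$]\label{rem:kappa}
In~\cite{ES}, data of size $\varepsilon^2$ yield a solution that is unique in a ball of radius $\varepsilon$, each multiplied by a power of $|\kappa|$ if $\kappa\neq0$. Our bounds are linear in $D$, so for every fixed $\kappa$ those statements follow by taking $\varepsilon$ small. It remains to compare the versions in which $\varepsilon$ is independent of $\kappa$.

Theorem~\ref{thm:2} has the same power $|\kappa|^{2\delta}$ as~\cite{ES}. The factor $|\kappa|^\delta$ in $X_2$ appears in the proof given there but not in the statement, and it cannot be dropped. To see this, let $\phi=0$, let $g\in C_0^\infty$ be supported inside the body with $\int g\ne0$, and let $G$ be as in~\eqref{eq:G}. For small $a>0$, the field $w=a|\kappa|^{2\delta}G*g$ is the solution for $f=w\cdot\nabla w$ and $h=w|_\Gamma$, and $D\ls a|\kappa|^{2\delta}$. But $|\kappa|^{-1}G(\cdot/|\kappa|)$ depends only on $\sgn\kappa$, so $[w]_{1,\delta}\gtrsim a|\kappa|^\delta$ as $\kappa\to0$.

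In the Sobolev setting, \cite{ES} allows data of size $\varepsilon^2|\kappa|^\gamma$ with $\frac12<\gamma<1$ and uses the radius $\varepsilon|\kappa|^{1/2}$. For $s\le6/5$, Theorem~\ref{thm:3} contains this uniformly in $\kappa$. For $s>6/5$ it gives uniform existence if $\gamma\ge3-3/s$ and uniform uniqueness in a smaller ball. We neither prove nor disprove the rest of the uniform assertion. The argument in~\cite{ES} does not establish it either, because a factor $|\kappa|^{-1/4}$ is lost in the estimate of $v_S\cdot\nabla v_S$. In fact, the fields $|\kappa|V(|\kappa|x)$, with $V\in C_0^\infty(\R^3\setminus\{0\})$ solenoidal, show that the power $3-3/s$ in Lemma~\ref{lem:nl} is optimal. Since $2\delta<1$ and $3-3/s<1$, boundary data of size $O(|\kappa|)$, which arise from the no-slip condition, are admissible in both theorems for small $|\kappa|$.
\end{remark}

\subsection{The linear problem}

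From now on $j\in\{1,2,3\}$, with $\kappa=0$ if $j=1$ and $\kappa\ne0$ otherwise.

\begin{thm}\label{thm:lin}
Let $f\in Y_j$ and $\|h\|_*<\infty$. If $j=3$, let $h$ have constant flux. Then~\eqref{eq:lin} has exactly one solution in $X_j$, and $\|(v,\fp)\|_{X_j}\ls\|f\|_{Y_j}+\|h\|_*$.
\end{thm}

The three settings agree near the body. First,
\begin{equation}\label{eq:loc}
\|w\|_{L_\infty(\Omega\times\T)}+\|\nabla w\|_{\F_q}+\|w\|_{\E_q(\Omega_{2b})}+\|\nabla\fp\|_{\F_q}\ls\|(w,\fp)\|_{X_j}.
\end{equation}
For $j=1,2$ this is the embedding $\E_q\subset L_\infty$. For $j=3$ we also use
\begin{equation}\label{eq:sob}
\|w_S\|_{3s/(3-2s)}+\|\nabla w_S\|_{3s/(3-s)}+\|w_S\|_{H^1_\infty}\ls\|\nabla^2w_S\|_s+\|\nabla^2w_S\|_q .
\end{equation}
Here the first two terms are bounded by Sobolev's inequality for functions vanishing at infinity \cite[Theorem II.6.1]{Ga}, and the third then by the local embedding $H^2_q\subset H^1_\infty$. Second, the same embedding gives
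\begin{equation}\label{eq:cpt}
\|(w,\fp)\|_{X_j}\ls\|w\|_{\E_q}+\|\nabla\fp\|_{\F_q},\qquad\|f\|_{Y_j}\ls\|f\|_{\F_q}
\qquad\text{if $w,\fp,f$ vanish outside }B_{2b}.
\end{equation}

\section{The time-periodic Stokes and Oseen problems}\label{sec:lin}

In Subsections~\ref{ss:steady}--\ref{ss:decay} the norms $X_j$ and $Y_j$ are taken over $\R^3$. Let $\Theta$ be the heat kernel of $\pd_t-\mu\Delta$. Oseen's kernel
\[
K(x,t)=\Theta(x,t)I+\mu\int_t^\infty\nabla^2\Theta(x,\tau)\dd\tau
\]
has Fourier transform $\e^{-\mu t|\xi|^2}(I-\xi\otimes\xi/|\xi|^2)$, and it inherits the bounds $|\nabla^m\Theta|\ls(|x|^2+t)^{-(3+m)/2}$. For $A=-\mu\Delta-\kappa\pd_1$, the kernel of $\e^{-tA}P$ is therefore $K_\kappa(x,t)=K(x+\kappa te_1,t)$. With $\Lambda=1+2|\kappa|\varrho(x)$ it satisfies
\begin{equation}\label{eq:K}
|\nabla^mK_\kappa(x,t)|\ls Q^{-(3+m)/2},\qquad Q:=|x+\kappa te_1|^2+t=(|\kappa|t-|x|)^2+t\Lambda .
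\end{equation}

\subsection{Time-independent solutions in the whole space}\label{ss:steady}

The steady fundamental solution, that is, the kernel of $A^{-1}P$, is $G=\int_0^\infty K_\kappa\dd t$. For $2|\kappa|t\le|x|$ we have $Q\ge|x|^2/4+t\Lambda$, and otherwise $Q\ge(|\kappa|t-|x|)^2+|x|\Lambda/(2|\kappa|)$. Integrating~\eqref{eq:K} over these two ranges gives
\begin{equation}\label{eq:G}
|\nabla^mG(x)|\ls\frac1{|x|\Lambda}\bigg(\frac1{|x|^m}+\Big(\frac{|\kappa|}{|x|\Lambda}\Big)^{m/2}\bigg).
\end{equation}

\begin{lem}\label{lem:steady}
Let $f\in Y_j$ be independent of time, $v=G*f$ and $\nabla\fp=(I-P)f$. Then $\|(v,\fp)\|_{X_j}\ls\|f\|_{Y_j}$.
\end{lem}

\begin{proof}
Let $\|f\|_{Y_j}=1$. The terms $\nabla^2v$, $\kappa\pd_1v$ and $\nabla\fp$ are controlled by (F3). We write $x'=(x_2,x_3)$ and note that $|x'|^2=\varrho(2|x|-\varrho)$ if $\kappa\neq0$.

\emph{The case $j=3$.} Since $|x|\Lambda\ge\max\{|x_1|,|\kappa||x'|^2\}$, the set $\{|x|\Lambda<a\}$ has measure at most $2\pi a^2/|\kappa|$. So the weak $L_2$-norm of $G$ is $\ls|\kappa|^{-1/2}$, and Young's inequality gives $|\kappa|^{1/2}\|v\|_{2s/(2-s)}\ls1$. The Gagliardo--Nirenberg inequality $\|\nabla v\|_{4s/(4-s)}^2\ls\|v\|_{2s/(2-s)}\|\nabla^2v\|_s$ completes this case.

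\emph{A reduction for $j=1,2$.} Define $r\in(1,\frac32)$ by $\frac1r=\frac1q+\frac23$. Then $\|f\|_r\ls1$. (For $j=2$ even $\|f\|_1\ls1$, because $\varrho^{-1/2-2\delta}$ is integrable over the unit sphere.) As $|G|\ls|x|^{-1}$, Young's inequality gives $\|v\|_q\ls1$. Thus $v$ is bounded in $H^2_q\subset H^1_\infty$, and it remains to estimate $\nabla^mv(x)$ for $m=0,1$ and $|x|>4b$. The part of $f$ in $B_{2b}$ contributes $\ls\sup_{|y|\le2b}|\nabla^mG(x-y)|$. This has the required decay, by~\eqref{eq:G} if $j=1$ and by~\eqref{eq:Gd} below if $j=2$. So we may assume that $f=0$ in $B_{2b}$.

\emph{The case $j=1$.} For $|y|<|x|/2$ we have $\nabla^mG(x-y)=\nabla^mG(x)+O(|y||x|^{-2-m})$. Hence
\[
|\nabla^mv(x)|\ls|x|^{-1-m}\Big|\int_{|y|<|x|/2}f\dd y\Big|
+\int_{|y|<|x|/2}\frac{|x|^{-2-m}}{|y|^2}\dd y
+\int_{|y|>|x|/2}\frac{\dd y}{|x-y|^{1+m}|y|^3}\ls|x|^{-1-m}.
\]

\emph{The case $j=2$.} Let $W=\{-t\kappa e_1\mid t\ge0\}$ be the wake axis, and put
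\[
d(x)=\br x^{1/2}+\dist(x,W).
\]
Then $d$ is subadditive and $d(x)\ge|x'|$. Moreover $d^2\simeq\br x(1+\varrho)$, since $\dist(x,W)^2\simeq|x|\varrho$. With $\beta=m+2\delta$ and $\gamma=1+4\delta$, so that $\beta<\gamma<2$, the hypothesis and the claim become
\[
|f(y)|\ls\br y^{2\delta-2}d(y)^{-\gamma},\qquad
|\nabla^mv(x)|\ls|\kappa|^{-\delta}\br x^{\delta-1}d(x)^{-\beta}.
\]
In~\eqref{eq:G} we use $\Lambda\gtrsim|\kappa|(1+\varrho)$ inside the bracket and $\Lambda\ge\Lambda^\delta\gtrsim|\kappa|^\delta(1+\varrho)^\delta$ in front of it. This gives
\begin{equation}\label{eq:Gd}
|\nabla^mG(z)|\ls|\kappa|^{-\delta}\br z^{\delta-1}d(z)^{-\beta}\qquad(|z|\ge1).
\end{equation}
Put $z=x-y$. On $|z|\le1$ the kernel is $\ls|z|^{-1-m}$ and the weights vary by bounded factors, so this region contributes $\ls\br x^{2\delta-2}d(x)^{-\gamma}$. For the rest, subadditivity gives $d(x)^\beta\ls d(y)^\beta+d(z)^\beta$, and therefore
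\[
\frac{d(x)^\beta}{d(z)^\beta d(y)^\gamma}\ls\frac1{d(z)^\beta d(y)^{\gamma-\beta}}+\frac1{d(y)^\gamma}
\ls\frac1{|y'-x'|^\gamma}+\frac1{|y'|^\gamma}.
\]
Let $\nu$ be the measure in $y$ whose density is the right-hand side. It remains to show that
\[
\int\br{x-y}^{\delta-1}\br y^{2\delta-2}\dd\nu(y)\ls\br x^{\delta-1}.
\]
Since $\gamma<2$, every ball of radius $R$ has $\nu$-measure $\ls R^{3-\gamma}=R^{2-4\delta}$, uniformly in $x$. Summing over dyadic shells, we get
\[
\int\br y^{2\delta-2}\dd\nu\ls1,\qquad\int_{|x-y|<|x|/2}\br{x-y}^{\delta-1}\dd\nu\ls|x|^{1-3\delta}.
\]
So the region $|x-y|\ge|x|/2$ contributes $\ls\br x^{\delta-1}$, and its complement contributes $\ls\br x^{2\delta-2}|x|^{1-3\delta}\le\br x^{\delta-1}$.
\end{proof}

\subsection{Purely oscillatory solutions}

Fix a smooth function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. If $f$ is periodic with $f_S=0$, let $f^{(-6)}$ be its sixth periodic primitive with zero mean. It is the convolution of $f$ in time with a bounded function.

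\begin{lem}\label{lem:per}
Let $-A$ generate a uniformly bounded semigroup on a Banach space $Z$ that is analytic for $\tau>0$. Assume that $A$ has maximal regularity and that $\|A^k\e^{-\tau A}\|\ls\tau^{-k/2}$ for $\tau\ge1$ and $k\le7$. If $f\in L_p(\T;Z)$ and $f_S=0$, then
\begin{equation}\label{eq:formula}
u(t)=\int_0^\infty\chi(\tau)\e^{-\tau A}f(t-\tau)\dd\tau
+\int_0^\infty\pd_\tau^6\big[(1-\chi(\tau))\e^{-\tau A}\big]f^{(-6)}(t-\tau)\dd\tau
\end{equation}
solves $u'+Au=f$, has zero mean, and satisfies $\|u\|+\|u'\|+\|Au\|\ls\|f\|$ in $L_p(\T;Z)$.
\end{lem}

\begin{proof}
By density we may assume that $f$ is a trigonometric polynomial with coefficients in the domain of $A$. The kernel in the second integral, and $A$ times this kernel, are $O(\tau^{-3})$. Apply $\pd_t+A$ and integrate by parts once. The first integral gives
\[
f(t)+\int\chi'\e^{-\tau A}f(t-\tau)\dd\tau,
\qquad\text{and the second gives}\quad
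-\int\pd_\tau^6[\chi'\e^{-\tau A}]f^{(-6)}(t-\tau)\dd\tau .
\]
These two integrals cancel after six more integrations by parts, so $u'+Au=f$.

The bound for $u$ is Young's inequality. Next, $z(t)=\int_0^{t+1}\e^{-\tau A}f(t-\tau)\dd\tau$ solves the initial-value problem on $(-1,\CT)$ with $z(-1)=0$, so $\|Az\|_{L_p}\ls\|f\|_{L_p}$. For $0<t<\CT$ the difference $u(t)-z(t)$ involves only $\tau\ge1$, so $\|A(u-z)(t)\|\ls\|f\|_{L_1(\T;Z)}$. This bounds $Au$, and hence $u'$.
\end{proof}

By (F1), the lemma applies to the Stokes operator in $L_{2,\sigma}(\Omega)$, which is self-adjoint and nonnegative, and to the Stokes operator in $L_{r,\sigma}(\Omega_R)$. It also applies, uniformly in $\kappa$, to $A=-\mu\Delta-\kappa\pd_1$ in $L_r(\R^3)$. There $\e^{-\tau A}$ is the heat semigroup followed by a translation, and the substitution $x\mapsto x+\kappa te_1$ reduces maximal regularity to that of the heat equation.

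\subsection{Decay of the oscillatory part}\label{ss:decay}

\begin{lem}\label{lem:osc}
Let $f\in Y_j$ with $f_S=0$. Define $v$ by~\eqref{eq:formula} with $A=-\mu\Delta-\kappa\pd_1$ and force $Pf$, and let $\nabla\fp=(I-P)f$. Then $\|(v,\fp)\|_{X_j}\ls\|f\|_{Y_j}$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:per} and~\eqref{eq:liz} give $\|v\|_{\E_r}+\|\nabla\fp\|_{\F_r}\ls\|f\|_{\F_r}$, which settles $j=3$. Let $\ell=2$ if $j=1$ and $\ell=2+\delta$ if $j=2$, and let $\|f\|_{Y_j}=1$. We have to show that
\[
\|\nabla^mv(x,\cdot)\|_{L_p(\T)}\ls\br x^{1-m-\ell}\qquad(m=0,1).
\]
For $|x|\le4b$ this follows from $H^2_q\subset H^1_\infty$, so let $|x|>4b$.

For $\tau\le2$ we have $Q(z,\tau)\gtrsim|z|^2+\tau$. For $\tau\ge1$ we have $Q\ge1$ and $|z|\le Q^{1/2}+\kappa_0\tau$, hence $Q\gtrsim1+|z|+\tau$. Since $\pd_\tau K_\kappa=(\mu\Delta+\kappa\pd_1)K_\kappa$, it follows from~\eqref{eq:K} that both kernels in the formula for $\nabla^mv$ are bounded by a multiple of
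\[
k(z,\tau)=\mathbf 1_{\tau\le2}\,(|z|^2+\tau)^{-(3+m)/2}+(1+|z|+\tau)^{-(9+m)/2}.
\]
This function decreases in $|z|$, and $\int_0^\infty k(z,\tau)\dd\tau\ls|z|^{-1-m}\br z^{-2}$.

The primitive $f^{(-6)}$ satisfies the same bounds as $f$. For $|y|\le2b$ we use $k(x-y,\tau)\le k(x/2,\tau)$, and for $|y|>2b$ the decay of $f$. Minkowski's inequality gives
\[
\|\nabla^mv(x,\cdot)\|_{L_p(\T)}\ls|x|^{-3-m}\|f\|_{\F_1(B_{2b})}+\int_{\R^3}\frac{\dd z}{|z|^{1+m}\br z^2\br{x-z}^\ell}.
\]
For $m=0$ the integral is at most $\int|z|^{-2}|x-z|^{-\ell}\dd z\simeq|x|^{1-\ell}$. For $m=1$ the kernel is integrable, so the region $|x-z|\ge|x|/2$ contributes $\ls|x|^{-\ell}$. Its complement contributes $\ls|x|^{-4}|x|^{3-\ell}$.
\end{proof}

Adding the solutions from Lemmas~\ref{lem:steady} and~\ref{lem:osc}, we obtain a solution $(v,\fp)=\CS f$ of $Lv+\nabla\fp=f$, $\dv v=0$ in $\R^3\times\T$. The formula for $\CS$ does not depend on $j$, and
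\begin{equation}\label{eq:S}
\|\CS f\|_{X_j}\ls\|f\|_{Y_j}.
\end{equation}
This is the only distributional solution whose velocity lies in a finite sum of spaces $\F_a(\R^3)$, $1<a<\infty$. Indeed, if $f=0$, then $L\curl v=0$ and hence $L\Delta v=0$. The symbol of $L\Delta$ does not vanish for $\xi\ne0$. So each temporal Fourier coefficient of $v$ is a polynomial, and therefore zero.

\subsection{Forces of bounded support in the exterior domain}

For $n=1,\dots,4$, choose $\varphi_n\in C_0^\infty(B_{(n+1)b})$ equal to one near $\overline{B_{nb}}$. Let $\BB_n$ be Bogovski\u\i's operator on the shell $D_n=\{nb<|x|<(n+1)b\}$. If $u$ is solenoidal with zero flux through $\Gamma$, then $\nabla\varphi_n\cdot u$ has mean zero, and
\[
T_nu=\varphi_nu-\BB_n[\nabla\varphi_n\cdot u]
\]
is solenoidal, equals $u$ in $\Omega_{nb}$, and vanishes outside $B_{(n+1)b}$. By (F2), $T_n$ is bounded in $\E_r(\Omega_{(n+1)b})$. The product rule gives
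\begin{equation}\label{eq:comm}
\begin{gathered}
LT_nu+\nabla(\varphi_n\fp)=\varphi_n(Lu+\nabla\fp)+R_n,\\
R_n=\fp\nabla\varphi_n-2\mu\nabla\varphi_n\cdot\nabla u-(\mu\Delta\varphi_n+\kappa\pd_1\varphi_n)u-L\BB_n[\nabla\varphi_n\cdot u].
\end{gathered}
\end{equation}
The remainder $R_n$ is supported in $\overline{D_n}$ and is of lower order. Indeed, by (F2), whenever $H^1_a(D_n)\subset L_r(D_n)$,
\begin{equation}\label{eq:R}
\|R_n\|_{\F_r}\ls\|u\|_{L_p(\T;H^1_r(D_n))}+\|\fp\|_{\F_r(D_n)}+\|\pd_tu\|_{\F_a(D_n)}.
\end{equation}

\begin{lem}\label{lem:ext}
Let $g\in\F_q(\Omega)$ vanish outside $B_{2b}$. Then~\eqref{eq:lin} with $f=g$ and $h=0$ has a solution with $\|(u,\fp)\|_{X_j}\ls\|g\|_{\F_q}$.
\end{lem}

\begin{proof}
Let $\|g\|_{\F_q}=1$.

\emph{Step 1: a weak solution.} The Lax--Milgram lemma solves the steady problem with force $g_S$ and zero boundary values in $\Omega_R$. Since $\int\pd_1u\cdot u=0$, the solution satisfies $\|u\|_6\ls\|\nabla u\|_2\ls\|g_S\|_{6/5}$ uniformly in $R$. A weak limit as $R\to\infty$ gives $u_S$.

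For the oscillatory part, let $A$ be the Stokes operator in $L_{2,\sigma}(\Omega)$. Let $\CW$ be the space of mean-free periodic $u$ with $u,\pd_tu,Au\in L_p(\T;L_{2,\sigma})$. For $u\in\CW$ and $|\theta|\le\kappa_0$, put $F=\pd_tu+Au-\theta P\pd_1u$. Testing with $u$, and using $\mu\frac{\mathrm d}{\mathrm dt}\|\nabla u\|_2^2=2(Au,\pd_tu)$, we find
\[
\|\nabla u\|_{L_2(\T;L_2)}^2\ls\|F\|_{\F_2}\|u\|_\CW,\qquad\|\nabla u\|_{L_\infty(\T;L_2)}\ls\|u\|_\CW .
\]
For $\theta=0$, the first inequality shows that $u\mapsto F$ is injective. By Lemma~\ref{lem:per} it is then an isomorphism from $\CW$ onto the mean-free part of $L_p(\T;L_{2,\sigma})$. For general $\theta$, H\"older's inequality in time now gives
\[
\|u\|_\CW\ls\|F\|_{\F_2}+\|\nabla u\|_{\F_2}\ls\|F\|_{\F_2}+\|F\|_{\F_2}^{1/p}\|u\|_\CW^{1-1/p},
\]
so $\|u\|_\CW\ls\|F\|_{\F_2}$. The method of continuity in $\theta$ yields a solution $u_\perp$ for $\theta=\kappa$ and $F=Pg_\perp$.

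Put $u=u_S+u_\perp$ and recover the pressure by (F2), with mean zero on $\Omega_{5b}$. We have obtained a distributional solution with $u|_\Gamma=0$ and
\[
\|u\|_{\F_6}+\|\nabla u\|_{\F_2}+\|\pd_tu\|_{\F_2}+\|\fp\|_{\F_2(\Omega_{5b})}\ls1.
\]

\emph{Step 2: regularity near the body.} We show successively for $(n,r)=(4,2),(3,3),(2,q)$ that
\begin{equation}\label{eq:boot}
\|u\|_{\E_r(\Omega_{nb})}+\|\fp\|_{L_p(\T;H^1_r(\Omega_{nb}))}\ls1 .
\end{equation}
By~\eqref{eq:comm}, the pair $(T_nu,\varphi_n\fp)$ solves the periodic Stokes problem in the bounded domain $\Omega_{(n+1)b}$, with zero boundary values and force $\varphi_ng+R_n+\kappa\pd_1T_nu$. This force is bounded in $\F_r$ by~\eqref{eq:R}. In the first round this follows from Step 1. In the others it follows from the preceding round and the embeddings $H^1_2\subset L_3$ and $H^1_3\subset L_q$.

By (F1) for the steady part and Lemma~\ref{lem:per} for the oscillatory part, this Stokes problem has a solution bounded in $\E_r$, with pressure gradient bounded in $\F_r$. Testing the equation for the difference with the difference of the velocities shows that the two solutions coincide. This proves~\eqref{eq:boot}.

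\emph{Step 3: the far field.} By~\eqref{eq:comm}, the pair $(u-T_1u,(1-\varphi_1)\fp)$, extended by zero, solves the whole-space problem with force $\tilde g=(1-\varphi_1)g-R_1$. Uniqueness in the whole space gives
\begin{equation}\label{eq:rep}
(u,\fp)=(T_1u,\varphi_1\fp)+\CS\tilde g .
\end{equation}
The force $\tilde g$ vanishes outside $B_{2b}$, and $\|\tilde g\|_{\F_q}\ls1$ by~\eqref{eq:R} and~\eqref{eq:boot}. The lemma follows from~\eqref{eq:cpt} and~\eqref{eq:S}.
\end{proof}

\subsection{General data}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
\emph{Existence.} Take a solenoidal extension $H$ of $h$ with $\|H\|_{\E_q(\Omega_{2b})}\le2\|h\|_*$. The flux of $h$ into the fluid satisfies
\begin{equation}\label{eq:flux}
\Phi(t)=-\int_{D_1}\nabla\varphi_1\cdot H\dd x,\qquad\|\Phi\|_{H^1_p(\T)}\ls\|h\|_* .
\end{equation}
Let $\Psi(x)=-1/(4\pi|x-x_0|)$ with $x_0$ in the interior of the body. Extend $f$ by zero and set
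\[
(v_0,\fp_0)=\CS f+\big(\Phi\nabla\Psi,\ \kappa\Phi\,\pd_1\Psi-\Phi'\Psi\big).
\]
The second pair solves the homogeneous equations in $\Omega$ and has flux $\Phi$. Its $X_j$-norm is $\ls\|h\|_*$, because $|\nabla^k\Psi|\ls\br x^{-1-k}$ in $\Omega$ and because $\Phi'=0$ if $j=3$.

Now $H-v_0$ has zero flux, so we can set $v_1=T_1(H-v_0)$. Let $(u,\fp_1)$ be the solution from Lemma~\ref{lem:ext} with $g=-Lv_1$. Then $(v_0+v_1+u,\fp_0+\fp_1)$ solves~\eqref{eq:lin}. The estimate follows from~\eqref{eq:S}, \eqref{eq:loc} and~\eqref{eq:cpt}.

\emph{Uniqueness.} Let $(u,\fp)\in X_j$ be a solution with zero data. By~\eqref{eq:loc}, Step 3 above applies. So outside $B_{2b}$ we have $(u,\fp)=\CS\tilde g$ with some $\tilde g\in\F_q$ of bounded support. In particular, we may take $\fp$ there to be the Newtonian potential $\Delta^{-1}\dv\tilde g$. Apply~\eqref{eq:S} with $j=1$ if $\kappa=0$ and with $j=2$ otherwise. In the norm of $L_p(\T)$ we get, as $|x|\to\infty$,
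\[
u=O(|x|^{-1}),\quad\nabla u=O(|x|^{-3/2}),\quad\fp=O(|x|^{-2}),\quad\kappa u=O(|x|^{-1}\varrho^{-\delta}).
\]
Testing the equation with $u$ on $\Omega_R\times\T$ gives
\[
\mu\int_\T\int_{\Omega_R}|\nabla u|^2\ls\int_\T\int_{\pd B_R}\big(|\nabla u|+|\fp|+|\kappa u|\big)|u|=O(R^{-\delta}).
\]
Hence $u=0$ and $\nabla\fp=0$.
\end{proof}

\section{Solving the nonlinear problem}\label{sec:nonlin}

Set $\lambda_1=1$, $\lambda_2=|\kappa|^{2\delta}$ and $\lambda_3=|\kappa|^{3-3/s}$, and write $\|w\|_{X_j}$ for $\|(w,0)\|_{X_j}$.

\begin{lem}\label{lem:nl}
For solenoidal $v$ and $w$,
\[
\|\CL(w,\fp)\|_{Y_j}\ls\varepsilon_0\|(w,\fp)\|_{X_j},\qquad\|\CN(v,w)\|_{Y_j}\ls\lambda_j^{-1}\|v\|_{X_j}\|w\|_{X_j}.
\]
\end{lem}

\begin{proof}
The terms in~\eqref{eq:LN} are covered by~\eqref{eq:loc} and~\eqref{eq:cpt}. So only $N=v\cdot\nabla w$ remains. Let $\|v\|_{X_j}=\|w\|_{X_j}=1$. By~\eqref{eq:loc}, we have $\|v\|_{L_\infty}\ls1$ and $\|N\|_{\F_q}\ls1$.

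Let $j=1$. Then $[N_\perp]_2\ls\|v\|_{L_\infty}[\nabla w]_2$, and $[N_S]_3\le[v]_1[\nabla w]_2$ because $p\ge2$. Since $\dv v=0$, the integral of $N_S$ over a shell is the integral of $((v\cdot n)w)_S$ over its two boundary spheres. It is therefore $\ls[v]_1[w]_1$.

Let $j=2$. We have $N_S=v_S\cdot\nabla w_S+(v_\perp\cdot\nabla w_\perp)_S$ and $N_\perp=(v\cdot\nabla w_\perp+v_\perp\cdot\nabla w_S)_\perp$. Using $1+\varrho\le2\br x$, we obtain
\begin{align*}
[N_S]_{5/2,1/2+2\delta}&\ls[v_S]_{1,\delta}[\nabla w_S]_{3/2,1/2+\delta}+[v_\perp]_{1+\delta}[\nabla w_\perp]_{2+\delta}\ls|\kappa|^{-2\delta},\\
[N_\perp]_{2+\delta}&\ls\|v\|_{L_\infty}[\nabla w_\perp]_{2+\delta}+[v_\perp]_{1+\delta}[\nabla w_S]_1\ls|\kappa|^{-\delta}.
\end{align*}

Let $j=3$. By~\eqref{eq:loc} and~\eqref{eq:sob}, the terms $v\cdot\nabla w_\perp$ and $v_\perp\cdot\nabla w_S$ are bounded in $\F_s$. Put $\theta=4-4/s\in(0,1)$. Interpolating between~\eqref{eq:sob} and the $\kappa$-weighted terms of $X_3$ gives
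\[
\|v_S\|_a\ls|\kappa|^{-\theta/2},\quad\|\nabla w_S\|_c\ls|\kappa|^{-\theta/4},\qquad
\frac1a=\frac1s-\frac23+\frac\theta6,\quad\frac1c=\frac1s-\frac13+\frac\theta{12}.
\]
Since $\frac1a+\frac1c=\frac1s$, it follows that $\|v_S\cdot\nabla w_S\|_s\ls|\kappa|^{-3\theta/4}=\lambda_3^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:3}]
Let $C_0$ and $C_1$ be the constants in Theorem~\ref{thm:lin} and Lemma~\ref{lem:nl}. For $(w,\fp)\in X_j$, let $\Xi(w,\fp)\in X_j$ be the solution of~\eqref{eq:lin} with force $f+\CL(w,\fp)+\CN(w,w)$ and boundary values $h$. The solutions of~\eqref{eq:ref} in $X_j$ are exactly the fixed points of $\Xi$. Choose
\[
\varepsilon_0\le\frac1{4C_0C_1},\qquad C=2C_0,\qquad\varepsilon=\frac1{16C_0^2C_1}.
\]
Suppose that $D\le\varepsilon\lambda_j$, and let $CD\le\rho\le C\varepsilon\lambda_j$. Then $C_0C_1\rho/\lambda_j\le\frac18$. On the closed ball of radius $\rho$ in $X_j$, the map $\Xi$ is therefore bounded by $\frac\rho2+\frac\rho4+\frac\rho8\le\rho$, and its Lipschitz constant is at most $\frac14+\frac28=\frac12$. So it has exactly one fixed point in this ball. The choice $\rho=CD$ gives existence and the estimate, and the choice $\rho=C\varepsilon\lambda_j$ gives uniqueness.
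\end{proof}

\end{document}
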